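\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\con}{con}
\newcommand{\nN}{\mathsf{N}}
\newcommand{\nW}{\mathsf{W}}
\newcommand{\nE}{\mathsf{E}}
\newcommand{\nS}{\mathsf{S}}

\begin{document}

\title{Grid-Tamari orders by interval doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Grid-Tamari orders generalize the Tamari lattice to families of non-kissing paths in a square grid. McConville proved that they are congruence-uniform lattices. We give a short direct proof of this theorem. We begin by allowing all kisses, and then forbid them one segment at a time, shortest segments first. Each new prohibition doubles an interval in the poset of maximal families, and the covering relations of the last poset are the flips. The only result we quote is Day's characterization of congruence-uniform lattices by doublings.
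\end{abstract}

\section{Introduction}

The Tamari lattice orders the triangulations of a polygon by diagonal flips. Santos, Stump, and Welker \cite{SSW} defined a similar order, the \emph{Grassmann-Tamari order} $\GT_{k,n}$, on the facets of the non-crossing complex studied by Petersen, Pylyavskyy, and Speyer \cite{PPS}. They conjectured that it is a lattice.

The vertices of this complex can be drawn as paths with South and East steps in a rectangle, and its faces are then the families of pairwise \emph{non-kissing} paths. McConville \cite{McC} replaced the rectangle by an arbitrary finite shape $\lambda$. The flips between facets generate the \emph{Grid-Tamari order} $\GT(\lambda)$, whose definition we recall in Section \ref{sec_nk}. He settled the conjecture in the following stronger form.

\begin{theorem}[McConville]\label{thm_main}
The Grid-Tamari order of every shape is a congruence-uniform lattice.
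\end{theorem}

The assertion that $\GT(\lambda)$ is a partial order is part of the theorem.

Several proofs are known. McConville first describes the flips, then proves that a lattice of biclosed sets of segments is congruence-uniform, and finally identifies $\GT(\lambda)$ with a quotient of that lattice. Palu, Pilaud, and Plamondon \cite{PPP} extended this method to gentle algebras. A second proof combines the dictionary between non-kissing complexes and $\tau$-tilting theory \cite{BDMTY,PPP} with the congruence-uniformity of finite lattices of torsion classes \cite{DIRRT}. A third is due to von Bell and Ceballos \cite{vBC}, who work with framed graphs. Starting from triangulations of flow polytopes, they show that the flip order is a polygonal, semidistributive lattice, and then apply an edge-labeling criterion from \cite{CPM}. These later approaches cover larger families of lattices than we do.

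By a theorem of Day, a lattice is congruence-uniform when it can be built by doubling intervals. We prove Theorem \ref{thm_main} by writing down the doublings. List the segments of $\lambda$ by increasing length, and let $L_k$ be the set of maximal families in which no two members kiss at one of the first $k$ segments. In passing from $L_{k-1}$ to $L_k$, each family with a kiss at the new segment splits in two, and these families form an interval. This one induction gives the partial order, the lattice property, and congruence-uniformity together. It needs no biclosed sets, no check of semidistributivity, no labeling criterion, and no prior knowledge of flips. The facts about flips that we need are deduced afterwards from the lattice structure.

Several ingredients have precedents. The order we place on $L_k$ is modeled on the comparison criterion for framing lattices in \cite{vBC}. That the facets containing a given face form an interval is known there and in $\tau$-tilting theory \cite{Jasso}. Paths are grown one step at a time, as in our Lemma \ref{lem_extend}, in \cite{McC} and \cite{BC}, and \cite{BC} also works with partial paths. Segments ordered by inclusion label the covering relations in \cite{McC}, following Reading's treatment of the weak order \cite{Reading}. Reading, Speyer, and Thomas \cite{RST} describe a doubling abstractly as the addition of one element to a binary relation. What we have not found in the literature is the use of the partially non-kissing families $L_k$, and the resulting proof.

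Section \ref{sec_lattices} recalls Day's theorem. Section \ref{sec_nk} defines $\GT(\lambda)$ and the sets $L_k$. The doublings are constructed in Section \ref{sec_doubling}, and in Section \ref{sec_proof} we match covering relations with flips.

\section{Lattices}\label{sec_lattices}

All lattices in this paper are finite. We write $x\lessdot y$ when $y$ covers $x$, and $\con(x,y)$ for the least congruence identifying $x$ and $y$. A join-irreducible $j$ has one lower cover $j_*$, and a meet-irreducible $m$ has one upper cover $m^*$. A lattice is \emph{congruence-uniform} if each of the maps $j\mapsto\con(j_*,j)$ and $m\mapsto\con(m,m^*)$ is a bijection onto the set of join-irreducible congruences.

Let $C=[a,b]$ be an interval of a lattice $L$. The \emph{doubling} $L[C]$ has elements $x^0,x^1$ for $x\in L$, where $x^0=x^1$ exactly when $x\notin C$. Its order is given by
\begin{equation}\label{eq_double}
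x^{\epsilon}\leq y^{\delta}\iff x\leq y,\qquad\text{except that } x^1\not\leq y^0\text{ when }x,y\in C.
\end{equation}

\begin{theorem}[Day \cite{Day70,Day79,Day94}; see also {\cite[Chapter II]{FJN}}]\label{thm_day}
The poset $L[C]$ is a lattice. A finite lattice is congruence-uniform if and only if it is obtained from the one-element lattice by a sequence of interval doublings.
\end{theorem}

\section{Non-kissing complexes}\label{sec_nk}

\subsection{Walks, hooks, and flips}

A \emph{shape} $\lambda$ is a finite induced subgraph of the square grid. A vertex of $\lambda$ is \emph{interior} if the eight grid points around it belong to $\lambda$, and is a \emph{boundary vertex} otherwise.

A \emph{walk} is a sequence $v_0,\ldots,v_m$ of vertices of $\lambda$ that moves by unit steps South or East, such that $v_1,\ldots,v_{m-1}$ are interior. It is a \emph{path} if both of its ends are boundary vertices, and a \emph{segment} if both are interior. A segment may consist of one vertex. We write $u\subseteq w$, and say that $w$ \emph{contains} $u$, if $u$ is a consecutive part of $w$. Note that a walk visits each vertex at most once.

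If $w$ starts at an interior vertex, then $\nN w$ and $\nW w$ denote its extensions that enter this vertex from the North and from the West. If $w$ ends at an interior vertex, then $w\nE$ and $w\nS$ denote its extensions by a step East and by a step South. Each segment $s$ has two \emph{opposite hooks}
\[
s^+=\nN s\nE\qquad\text{and}\qquad s^-=\nW s\nS.
\]
Two walks \emph{kiss at $s$} if one contains $s^+$ and the other contains $s^-$. For paths, this is the definition in \cite{McC}. No walk kisses itself. The hooks $s^+$ and $s^-$ kiss only at $s$, because they can enter a common segment differently only at the start of $s$, and leave it differently only at the end of $s$.

A \emph{facet} of the non-kissing complex is a maximal set of pairwise non-kissing paths. (Straight paths lie in every facet, so it does not matter whether they are kept.) Facets $F$ and $G$ are \emph{adjacent} if $F-G=\{p\}$ and $G-F=\{q\}$ for some paths $p,q$. There is a \emph{flip} $F\to G$ if in addition $s^-\subseteq p$ and $s^+\subseteq q$ for some segment $s$. We will see that $p$ and $q$ kiss at exactly one segment, so each adjacent pair receives one orientation. The \emph{Grid-Tamari order} $\GT(\lambda)$ is the reflexive and transitive closure of $\to$.

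We use two symmetries, each of which carries $\lambda$ to another shape.
\begin{itemize}
\item Reflection in a NW--SE line exchanges the signs of hooks.
\item Reflection in a NE--SW line, followed by reversal of all walks, keeps the signs and exchanges the two ends of each walk.
\end{itemize}

\subsection{Cliques}

Number the segments $s_1,\ldots,s_n$ so that their lengths weakly increase. For $0\leq k\leq n$, a \emph{$k$-clique} is a set of walks, no two of which kiss at any of $s_1,\ldots,s_k$. Let $L_k$ be the set of maximal $k$-cliques, and put $L=L_n$.

Let $X\in L_k$. By maximality, a walk belongs to $X$ as soon as it kisses no member of $X$ at any of $s_1,\ldots,s_k$. Hence $X$ is closed under taking subwalks, and
\begin{equation}\label{eq_member}
w\notin X\iff
\begin{array}{l}
\text{for some $i\leq k$, the walk $w$ contains a hook of $s_i$}\\
\text{whose opposite hook belongs to $X$.}
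\end{array}
\end{equation}
Define a relation on $L_k$ by
\[
X\leq Y\iff\text{there is no $i\leq k$ with $s_i^+\in X$ and $s_i^-\in Y$.}
\]
The first symmetry reverses this relation on $L$, and the second preserves it.

For $X\in L$, let $P(X)$ be the set of paths in $X$.

\begin{lemma}\label{lem_extend}
Let $w\in X\in L$. If $w$ ends at an interior vertex, then $w\nE$ or $w\nS$ is in $X$. If $w$ starts at an interior vertex, then $\nN w$ or $\nW w$ is in $X$. Consequently, $w$ is contained in a path of $X$.
\end{lemma}

\begin{proof}
By symmetry, we need only treat the end of $w$. Suppose neither $w\nE$ nor $w\nS$ is in $X$. The hooks provided by \eqref{eq_member} must use the added steps, since $w\in X$. So there are segments $t$ and $u$, both terminal parts of $w$, with
\[
t^+\subseteq w\nE,\quad t^-\in X,\qquad u^-\subseteq w\nS,\quad u^+\in X.
\]
The walk $w$ enters $t$ from the North and $u$ from the West, so $t\neq u$. If $t$ is the shorter, then $t^+\subseteq u^+$. If $u$ is the shorter, then $u^-\subseteq t^-$. In either case $X$ contains two opposite hooks, which is impossible.
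\end{proof}

\begin{corollary}\label{cor_facets}
The map $P$ is a bijection from $L$ to the set of facets.
\end{corollary}

\begin{proof}
By Lemma \ref{lem_extend}, $X$ consists of the subwalks of the paths in $P(X)$. Thus $P$ is injective. Moreover, a path that kisses nothing in $P(X)$ kisses nothing in $X$ and so lies in $P(X)$, which shows that $P(X)$ is a facet. Any facet is an $n$-clique, so it lies in some $X\in L$, and it equals $P(X)$ by maximality.
\end{proof}

\section{A sequence of doublings}\label{sec_doubling}

For a $k$-clique $H$, let $L_k(H)=\{X\in L_k:\ H\subseteq X\}$.

\begin{theorem}\label{thm_doubling}
For $0\leq k\leq n$:
\begin{enumerate}
\item $(L_k,\leq)$ is a lattice obtained from the one-element lattice by $k$ interval doublings;
\item $L_k(H)$ is an interval of $L_k$ for every $k$-clique $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The only element of $L_0$ is the set of all walks, so both statements hold for $k=0$. Assume that they hold for $k-1$. Write $s=s_k$, and call the hooks of $s_1,\ldots,s_{k-1}$ \emph{old}. Since $s^+$ and $s^-$ kiss only at $s$, they form a $(k-1)$-clique. By induction,
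\[
C=\{X\in L_{k-1}:\ s^+,s^-\in X\}
\]
is an interval. For $X\in C$, set
\[
X^0=\{w\in X:\ s^+\not\subseteq w\},\qquad X^1=\{w\in X:\ s^-\not\subseteq w\}.
\]
For $X\in L_{k-1}-C$, set $X^0=X^1=X$. An old hook is no longer than $s^{\pm}$ and differs from both, so it contains neither. Therefore
\begin{equation}\label{eq_old}
\text{$X$, $X^0$, and $X^1$ have the same old hooks.}
\end{equation}

\emph{The elements of $L_k$.} Each $X^{\epsilon}$ is a $k$-clique. Conversely, any $k$-clique lies in some $X\in L_{k-1}$. One of the two hooks of $s$ is contained in none of its walks, so it lies in $X^0$ or in $X^1$.

Suppose that $X^{\epsilon}\subseteq Y^{\delta}$. By \eqref{eq_old}, every old hook in $X$ is in $Y$. Then \eqref{eq_member} gives $Y\subseteq X$, so $X=Y$. For $X\in C$, neither of $X^0,X^1$ contains the other, since $s^-\in X^0-X^1$ and $s^+\in X^1-X^0$. Hence the maximal $k$-cliques are the sets $X^{\epsilon}$, and they correspond bijectively to the elements of $L_{k-1}[C]$.

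\emph{The order on $L_k$.} By \eqref{eq_old}, we have $X^{\epsilon}\leq Y^{\delta}$ if and only if $X\leq Y$, except when $s^+\in X^{\epsilon}$ and $s^-\in Y^{\delta}$. To see that this is the order \eqref{eq_double}, it suffices to show that
\[
X\leq Y,\quad s^+\in X,\quad s^-\in Y\qquad\Longrightarrow\qquad X,Y\in C.
\]
We test $s^+$ for membership in $Y$ using \eqref{eq_member}.
\begin{itemize}
\item If an old hook $t^+$ is contained in $s^+$, then $t^+\in X$. Since $X\leq Y$, we get $t^-\notin Y$.
\item If an old hook $t^-$ is contained in $s^+$, then it uses neither end step of $s^+$, because $t^-$ begins horizontally and ends vertically while $s^+$ does the reverse. Thus $t^-\subseteq s\subseteq s^-$. It follows that $t^-\in Y$, so $t^+\notin Y$.
\end{itemize}
Therefore $s^+\in Y$. Exchanging the signs and the roles of $X$ and $Y$ gives $s^-\in X$. So $L_k\cong L_{k-1}[C]$, which proves (1).

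\emph{Intervals.} Let $H$ be a $k$-clique, and write $L_{k-1}(H)=[A,B]$. Every element of $L_k(H)$ has the form $X^{\epsilon}$ with $X\in[A,B]$. If no walk of $H$ contains $s^+$, then $H\subseteq A^0$, and $A^0$ is the least element of $L_k(H)$. Otherwise, no walk of $H$ contains $s^-$, so $H\subseteq A^1$. In this case every element of $L_k(H)$ contains $s^+$ and so has the form $X^1$, and the least element is $A^1$. In the same way, $B^1$ or $B^0$ is the greatest element.

Finally, let $X\leq Z\leq Y$ in $L_k$, let $w\in X\cap Y$, and let $i\leq k$. If $s_i^+\subseteq w$, then $s_i^-\notin Z$ because $X\leq Z$. If $s_i^-\subseteq w$, then $s_i^+\notin Z$ because $Z\leq Y$. Hence $w\in Z$ by \eqref{eq_member}. So $L_k(H)$ contains everything between its least and greatest elements, which proves (2).
\end{proof}

\begin{example}
Suppose that $\lambda$ has two interior vertices $a$ and $b$, with $b$ one step East of $a$. The segments are $a$, $b$, and $ab$. An element of $L_2$ is determined by a choice of one hook of $a$ and one hook of $b$, so $L_2$ is a square. We have $a^+\subseteq(ab)^+$ and $b^-\subseteq(ab)^-$, and the last step doubles the single element containing $a^+$ and $b^-$. The result is the pentagon.

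For $\GT_{3,6}$, the interior vertices form a square with top row $a,b$ and bottom row $c,d$. If the segments are listed as $a$, $b$, $c$, $d$, $ab$, $cd$, $ac$, $bd$, $abd$, $acd$, then $L_0,\ldots,L_{10}$ have $1$, $2$, $4$, $8$, $16$, $20$, $25$, $31$, $38$, $40$, $42$ elements.
\end{example}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

By Theorems \ref{thm_day} and \ref{thm_doubling}, $L$ is a congruence-uniform lattice. It remains to show that $P$ takes its covering relations to the flips.

\begin{claim}\label{claim_label}
If $X\lessdot Y$ in $L$, then there is a segment $s$ with $s^-\in X$ and $s^+\in Y$ such that
\[
X-Y=\{w\in X:\ s^-\subseteq w\}\qquad\text{and}\qquad Y-X=\{w\in Y:\ s^+\subseteq w\}.
\]
\end{claim}

\begin{proof}
We first show that every $x\in X-Y$ kisses every $y\in Y-X$. If not, some $Z\in L$ contains both $x$ and $y$. Let $Z'=(X\vee Z)\wedge Y$. Then
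\[
X\leq Z'\leq X\vee Z\qquad\text{and}\qquad Y\wedge Z\leq Z'\leq Y.
\]
The interval $L(\{x\})$ contains $X$ and $Z$, so it contains $Z'$. The interval $L(\{y\})$ contains $Y$ and $Z$, so it too contains $Z'$. Hence $X<Z'<Y$, a contradiction.

Since $Y\not\leq X$, there is a segment $s$ with $s^-\in X$ and $s^+\in Y$. Choose a shortest one. As $s^+\in Y-X$, each $x\in X-Y$ kisses $s^+$ at some segment $t\subseteq s$. Because $X\leq Y$, we must have $t^-\subseteq x$ and $t^+\subseteq s^+$. Thus $t^-\in X$ and $t^+\in Y$, so $t=s$ by the choice of $s$. This shows that $x$ contains $s^-$. Conversely, no walk containing $s^-$ lies in $Y$. The description of $Y-X$ follows by symmetry.
\end{proof}

We call $s$ the \emph{label} of $X\lessdot Y$.

\begin{claim}\label{claim_reroute}
Let $X\lessdot Y$ have label $s$. If $w\in X$ begins with $s\nS$, then $\nN w\in X$.
\end{claim}

\begin{proof}
Since $w$ starts where $s$ does, it does not contain $s^-$, so $w\in Y$. The walk $\nW w$ does contain $s^-$, so Lemma \ref{lem_extend} gives $\nN w\in Y$. Since $\nN w$ leaves $s$ to the South, it does not contain $s^+$. Hence $\nN w\in X$.
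\end{proof}

\begin{claim}\label{claim_flip}
If $X\lessdot Y$ has label $s$, then $P(X)\to P(Y)$ is a flip, and the two exchanged paths kiss only at $s$.
\end{claim}

\begin{proof}
By Lemma \ref{lem_extend}, some path $p\in X$ contains $s^-$. Suppose that a second path of $X$ does too. The two paths separate either after $s$ or before $s$, and by the second symmetry we may assume that they separate after $s$. Then there is a segment $t$ beginning with $s\nS$ such that $\nW t\nE$ and $\nW t\nS=t^-$ both belong to $X$. Claim \ref{claim_reroute} applied to $t\nE$ gives $t^+\in X$, a contradiction.

So $p$ is the only path in $X-Y$. By the first symmetry, $Y-X$ has only one path $q$, and $s^+\subseteq q$. Thus $P(X)\to P(Y)$.

If $p$ and $q$ kiss at a segment $u$, then $X\leq Y$ forces $u^-\in X-Y$ and $u^+\in Y-X$. By Claim \ref{claim_label}, the hooks $u^-$ and $u^+$ kiss at $s$, so $u=s$.
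\end{proof}

The Hasse diagram of $L$ is connected, so Claim \ref{claim_flip} implies that all facets have the same size.

\begin{claim}\label{claim_cover}
If $P(X)$ and $P(Y)$ are adjacent, then one of $X,Y$ covers the other.
\end{claim}

\begin{proof}
Let $H=P(X)\cap P(Y)$. The interval $L(H)$ contains $X$ and $Y$, and we show that it contains nothing else. Otherwise, it contains a chain $Z_1\lessdot Z_2\lessdot Z_3$. Let $t$ be the label of the lower cover and $s$ the label of the upper cover.

Since all facets have the same size, $Z_2$ has exactly one path $p$ outside $H$. This path is exchanged in both flips, so it contains $t^+$ and $s^-$. It enters $t$ from the North and $s$ from the West, so $t$ and $s$ start at different vertices of $p$. By the first symmetry, we may assume that $s$ starts earlier.

Let $w$ be the part of $p$ from the start of $s$ onward. Then $w$ begins with $s\nS$ and contains $t^+$. By Claim \ref{claim_reroute} and Lemma \ref{lem_extend}, some path of $Z_2$ contains $\nN w$. That path is not $p$, so it lies in $H\subseteq Z_1$. Hence $t^+\in Z_1$. But $t^-\in Z_1$ by Claim \ref{claim_label}, a contradiction.
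\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $X\lessdot Y$, then $P(X)\to P(Y)$ by Claim \ref{claim_flip}. Conversely, if $P(X)\to P(Y)$, then $Y\not\leq X$ by the definition of $\leq$, so $X\lessdot Y$ by Claim \ref{claim_cover}. The bijection $P$ of Corollary \ref{cor_facets} therefore identifies the Hasse diagram of $L$ with the directed graph of flips. Hence $\GT(\lambda)$ is a partial order isomorphic to the congruence-uniform lattice $L$.
\end{proof}

\end{document}
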